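\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\relint}{rel-int}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\gL}{\mathfrak{g}}

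\begin{document}

\title[Higher rank rigidity without a group action]{Higher rank rigidity for properly convex domains\\ without a group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a properly convex domain with higher rank is symmetric unless its extreme points lie in finitely many closed boundary faces. No group action is assumed. The exceptional case is strictly larger than the reducible one: there are irreducible polytopes with higher rank in every dimension at least five.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{properly convex domain} is an open set $\Omega\subset\Pb(\Rb^d)$ that is convex and bounded in some affine chart. Its Hilbert metric is invariant under the group $\Aut(\Omega)$ of projective transformations preserving $\Omega$. If some discrete subgroup of $\Aut(\Omega)$ acts co-compactly, then $\Omega$ is \emph{divisible}. These domains are the universal covers of closed convex real projective manifolds.

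In this geometry the role of flats is played by \emph{properly embedded simplices}, the relatively open simplices $S\subset\Omega$ with $\partial S\subset\partial\Omega$. They give a notion of rank.

\begin{definition}[Zimmer~\cite{Z2023}]
A properly convex domain $\Omega$ has \emph{higher rank} if any two of its points lie in a properly embedded simplex of dimension at least two.
\end{definition}

Two sources of examples are well known. A domain is \emph{reducible} if the cone over it is a non-trivial direct sum of cones, and such a domain has higher rank when $d\geq 3$. A domain is \emph{symmetric} if a semisimple subgroup of $\PGL_d(\Rb)$ acts transitively on it, and the real rank of this group is the \emph{real rank} of the domain. By the Koecher--Vinberg classification (see~\cite{FK1994}), an irreducible symmetric domain of positive dimension is either an ellipsoid, which has real rank one, or the projectivized cone of positive definite Hermitian $m\times m$ matrices over $\Rb$, $\mathbb{C}$, $\mathbb{H}$ (with $m\geq3$) or $\mathbb{O}$ (with $m=3$). The latter domains have real rank $m-1$, and they have higher rank by the spectral theorem.

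Zimmer proved a converse, modelled on the theorem of Ballmann~\cite{B1985} and Burns--Spatzier~\cite{BS1987} for non-positively curved manifolds.

\begin{theorem}[{Zimmer~\cite[Theorem 1.4]{Z2023}}]\label{thm:zimmer}
An irreducible divisible properly convex domain has higher rank if and only if it is symmetric with real rank at least two.
\end{theorem}

The theorem in~\cite{Z2023} lists nine further equivalent conditions. Its proof depends on the dividing group throughout: it uses Benoist's Zariski density theorem~\cite{B2003} and the fact that every boundary point is a conical limit point. The non-symmetric divisible domains have been studied further by Islam~\cite{I2019} and Blayac~\cite{Bl2021}. In the Riemannian setting, Eberlein and Heber~\cite{EH1990} weakened compactness of the quotient to the duality condition, which still requires a large isometry group.

Neither higher rank nor irreducibility refers to a group, so one can ask whether divisibility may be deleted from Theorem~\ref{thm:zimmer}. We show that it may, provided that irreducibility is strengthened, and that some strengthening is necessary. Recall that a subgroup of $\PGL_d(\Rb)$ is \emph{strongly irreducible} if none of its finite index subgroups preserves a non-zero proper subspace.

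\begin{theorem}[see Section~\ref{sec:proof}]\label{thm:main}
Suppose that $\Omega\subset\Pb(\Rb^d)$ is a properly convex domain with higher rank. Then the following are equivalent:
\begin{enumerate}
\item $\Omega$ is irreducible and symmetric with real rank at least two,
\item $\Aut(\Omega)$ is strongly irreducible,
\item every boundary face of $\Omega$ has an infinite $\Aut(\Omega)$-orbit,
\item the extreme points of $\Omega$ are not contained in a union of finitely many closed boundary faces,
\item for every finite set $X\subset\partial\Omega$ there is $y\in\partial\Omega$ with $[x,y]\not\subset\partial\Omega$ for all $x\in X$, and
\item $\partial\Omega$ lies in the zero set of an irreducible homogeneous polynomial.
\end{enumerate}
\end{theorem}

The main implication is $(4)\Rightarrow(1)$, whose hypothesis allows $\Aut(\Omega)$ to be trivial. When a group is present we obtain the following.

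\begin{corollary}\label{cor:group}
Suppose that a properly convex domain $\Omega$ is preserved by a strongly irreducible group $\Gamma$. Then $\Omega$ has higher rank if and only if it is symmetric with real rank at least two.
\end{corollary}

There is no assumption on the quotient $\Gamma\backslash\Omega$ or on the limit set, and $\Gamma$ need not be discrete. For example, $\Gamma$ can be a Zariski dense Schottky group. A group dividing an irreducible domain is strongly irreducible by a theorem of Vey~\cite{V1970}, so Corollary~\ref{cor:group} contains Theorem~\ref{thm:zimmer}.

Condition (4) implies that $\Omega$ is irreducible. The next result shows that irreducibility alone is not enough, already in the first dimension where irreducible symmetric domains of higher rank occur.

\begin{theorem}[see Section~\ref{sec:examples}]\label{thm:examples}
For every $d\geq 6$ there is an irreducible non-symmetric properly convex domain in $\Pb(\Rb^d)$ with higher rank. It can be taken to be a polytope.
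\end{theorem}

We do not decide whether such examples exist for $d=4,5$. We also do not treat the conditions in~\cite[Theorem 1.4]{Z2023} that concern the dividing group itself. The four conditions there that concern only the shape of $\partial\Omega$ cannot replace higher rank in Corollary~\ref{cor:group}, see Remark~\ref{rem:quartics}.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Let $C$ be the closed cone over $\Omega$. We study the pairing between a face $G$ of $C$ and a face $H$ of the dual cone $C^*$. Letting a line degenerate towards an extreme point and following the simplices that contain it, we obtain an inequality for this pairing whenever $G$ or $H$ is maximal. We call the resulting pairs of cones \emph{admissible}. Admissibility survives passing to suitable faces, to quotients and to limits, and so it can be studied by induction on dimension.

The central result is a dichotomy, Theorem~\ref{thm:finite}. Given $H$, there is a finite set $\Phi\subset H\setminus\{0\}$ such that for each admissible pair $(G,H)$ either
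\begin{enumerate}[(a)]
\item every extreme ray of $G$ is annihilated by an element of $\Phi$, or
\item the pairing factors through the duality between an irreducible cone and its dual.
\end{enumerate}
Because $\Phi$ does not depend on $G$, condition (4) forces (b) to occur for some $G$ when $H$ is the face dual to an exposed ray $u$. We deduce that projection from $u$ maps $C$ onto every maximal face not containing $u$.

These projections make the faces of $C$ behave like the subspaces of a projective space. Composing perspectivities, we show that the face generated by two extreme rays is a Lorentz cone. This produces enough one-parameter groups of automorphisms to prove that $\Omega$ is symmetric.

The idea of viewing the faces of a cone as a projective geometry appears in work of Labardini-Fragoso, Neumann-Coto and Takane~\cite{LNT2009}, who study convex bodies with modular face lattice up to face-preserving homeomorphism. Barnum and Hilgert~\cite{BH2019} characterize Jordan algebra state spaces by a different condition involving simplices, together with a transitivity assumption on the symmetry group. We use neither result.

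\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes terminology. Sections~\ref{sec:admissible} and~\ref{sec:stable} develop admissible pairs, and Section~\ref{sec:finite} proves the dichotomy. Section~\ref{sec:rigidity} contains the rigidity theorem for cones, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. The examples are in Section~\ref{sec:examples}, which can be read independently.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cones and faces}

Vector spaces are real and finite dimensional. By a \emph{cone} we mean a non-zero closed convex cone that contains no line. It is \emph{solid} if it has non-empty interior. The boundary $\partial G$ of a cone $G\subset V$ is taken in $\Span G$. We write $G^*\subset V^*$ for the set of functionals that are non-negative on $G$, and $X^\perp$ for the annihilator of a set $X$.

Faces of a cone $G$ are closed and non-zero, and $G$ is a face of itself. A \emph{maximal face} is one that is maximal among proper faces. For non-zero $y\in G$, let $F_G(y)$ be the face having $y$ in its relative interior. A face is \emph{exposed} if it equals $G\cap\ker f$ for some $f\in G^*$. A vector is \emph{extreme} (or \emph{exposed}) if it spans a one-dimensional face (or exposed face).

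We use the following standard facts, see~\cite{R1970}. Maximal faces are exposed, so every face is reached by a finite chain of faces, each exposed in the previous one. A cone is generated by its extreme vectors and spanned by its exposed ones. A convex subset of $G$ with a relative interior point in a face lies in that face. A finite sum of subcones of a cone is closed. If $r$ is linear and $G\cap\ker r=\{0\}$, then $\|y\|\leq c\|r(y)\|$ on $G$ for some $c$, and $r(G)$ is closed.

For a finite set $\Phi\subset G^*$ put
\[
G_\Phi=\sum_{f\in\Phi}G\cap\ker f .
\]
This is a closed subset of $G$, and $G=G_\Phi$ if and only if each extreme vector of $G$ is annihilated by an element of $\Phi$. In this situation we say that $\Phi$ \emph{covers} $G$.

\begin{definition}
A solid cone $C$ of dimension at least two is \emph{rich} if its extreme vectors are not contained in finitely many proper faces. Equivalently, no finite subset of $C^*\setminus\{0\}$ covers $C$.
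\end{definition}

\begin{observation}\label{obs:basic} \
\begin{enumerate}[(a)]
\item If $A$ is an irreducible solid cone, then a linear map having every extreme vector of $A$ as an eigenvector is a scalar.
\item If $G\subsetneq Q$ are cones and $Q$ is solid, then some $h\in\partial Q^*$ is positive on $G\setminus\{0\}$.
\item If $K$ is a face of $G$ or is zero, then every $y\in G\setminus K$ can be written as $y'+k$ with $k\in K$, $y'\in G$ and $F_G(y')\cap K=\{0\}$.
\end{enumerate}
\end{observation}

\begin{proof}
In (a), the eigenspaces decompose $A$ as a direct sum. For (b), note that $G^*\supsetneq Q^*$. So a segment from a point of $\intr Q^*$ to a point of $(\intr G^*)\setminus Q^*$ crosses $\partial Q^*$ inside $\intr G^*$. For (c), let $k$ maximize an element of $\intr G^*$ on the compact set $K\cap(y-G)$.
\end{proof}

\subsection{Limits of cones}

Convergence of cones means Hausdorff convergence of their intersections with the unit sphere. The subcones of a given cone form a compact metrizable space, in which those of dimension at most $k$ form a closed subset. If solid cones converge to a solid cone, then their duals converge to its dual. If $G_n\to G$ and $G\cap\ker r=\{0\}$, then $r(G_n)\to r(G)$.

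\begin{lemma}\label{lem:faces}
Suppose that $G_n\subset V$ are cones and $y_n\in G_n$ converge to $y\neq0$. After passing to a subsequence, there are faces $F_n$ of $G_n$ converging to a closed convex cone $F$ such that $y\in\relint F$ and $\Span F_n\to\Span F$ in a Grassmannian.
\end{lemma}

\begin{proof}
Let $k$ be the least integer for which, along some subsequence, there are $k$-dimensional faces $F_n$ of $G_n$ and points $y_n'\in F_n$ with $y_n'\to y$. By minimality, the distance from $y_n'$ to $\partial F_n$ is eventually larger than some $\epsilon>0$. We may assume that $F_n\to F$ and $\Span F_n\to E$. Then $F\subset E$, and $F$ contains the $\epsilon$-ball about $y$ in $E$.
\end{proof}

\subsection{Pairs of cones}

Let $G\subset V$ and $H\subset V^*$ be cones with $H\subset G^*$. A vector $y$ is \emph{positive on $H$} if $h(y)>0$ for all non-zero $h\in H$. We say that $G$ is \emph{positive on $H$} if it contains such a vector. This holds exactly when $H\cap G^\perp=\{0\}$, and then every point of $\relint G$ is positive on $H$. The same terms are used with $V$ and $V^*$ exchanged.

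\begin{definition}
We call $(G,H)$ a \emph{pair} if each of the two cones is positive on the other.
\begin{enumerate}
\item A \emph{reduction} of a pair $(G,H)$ is a pair $(G',H)$ with $G'$ a face of $G$, or a pair $(G,H')$ with $H'$ a face of $H$.
\item A pair $(G',H')$ is a \emph{quotient} of $(G,H)$ if there are linear maps $r$ on $\Span G$ and $\rho$ on $\Span H$ with $r(G)=G'$, $\rho(H)=H'$ and $\rho(h)(r(y))=h(y)$ for all $y\in G$, $h\in H$.
\end{enumerate}
\end{definition}

Let $\iota_H:V\to(\Span H)^*$ be the restriction map, and let $Q_H\subset(\Span H)^*$ be the dual of $H$, which is a solid cone. Then $\iota_H(G)\subset Q_H$. Moreover, $(G,H)$ is a pair if and only if $\iota_H(G)$ meets $\intr Q_H$ and $G\cap\ker\iota_H=\{0\}$. In that case $(\iota_H(G),H)$ is a quotient of $(G,H)$.

\section{Admissible pairs}\label{sec:admissible}

In this section we extract from the higher rank assumption a property that is suited to induction.

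\begin{definition}\label{def:admissible}
A pair $(G,H)$ in $V\times V^*$ \emph{splits} if for every $y\in G$ positive on $H$ and every $x\in V$ there are $y_1,y_2\in G$ and $f_1,f_2\in H$ such that $y=y_1+y_2$, $f_i(y_j)=\delta_{ij}$, and
\begin{equation}\label{eq:split}
h(x)\geq f_1(x)h(y_1)+f_2(x)h(y_2)\quad\text{for all } h\in H.
\end{equation}
The pair is \emph{admissible} if $(G,H)$ or $(H,G)$ splits.
\end{definition}

Both cones in an admissible pair have dimension at least two. Since the definition is symmetric, every statement about admissible pairs has a \emph{transpose}, in which the roles of the two cones are exchanged.

\begin{proposition}\label{prop:closed}
Reductions and quotients of admissible pairs are admissible. If admissible pairs $(G_n,H_n)$ in $V\times V^*$ converge to a pair $(G,H)$, then $(G,H)$ is admissible.
\end{proposition}

\begin{proof}
It suffices to show that splitting is preserved by each operation.

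\medskip\noindent\underline{Faces of $G$:} If $y$ lies in a face of $G$, then so do $y_1$ and $y_2$.

\medskip\noindent\underline{Faces of $H$:} Let $(G,H')$ be a reduction of a pair $(G,H)$ that splits. Every face between $H'$ and $H$ is positive on $G$, so we may assume that $H'=H\cap u^\perp$ with $u\in H^*$.

First let $y\in G$ be positive on $H$. Apply the definition to $y$ and $nu+x$ to obtain $y_i^n$ and $f_i^n$. These are bounded, because $y_1^n+y_2^n=y$ and $f_i^n(y)=1$. So along a subsequence they converge to some $y_i$ and $f_i$, with $y=y_1+y_2$ and $f_i(y_j)=\delta_{ij}$. For $h\in H'$ we have
\[
h(x)\geq\sum_{i=1}^2\big(nf_i^n(u)+f_i^n(x)\big)h(y_i^n).
\]
Take $h$ positive on $G$. Since $y_i\neq0$, the non-negative numbers $nf_i^n(u)$ are bounded, and so $f_i\in H'$. Discarding these terms and passing to the limit gives~\eqref{eq:split} for all $h\in H'$.

A vector $y\in G$ that is only positive on $H'$ is a limit of vectors in $\relint G$, to which the above applies. The corresponding $y_i\in G$ and $f_i\in H'$ stay bounded, so we may again pass to the limit.

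\medskip\noindent\underline{Quotients:} Let $y'\in G'$ be positive on $H'$ and let $x'$ be given. The map $\rho$ kills no non-zero element of $H$, so any $y\in G$ with $r(y)=y'$ is positive on $H$. Choose $x\in V$ with $h(x)=\rho(h)(x')$ for $h\in H$. Then $r(y_i)$ and $\rho(f_i)$ have the required properties.

\medskip\noindent\underline{Limits:} Let $y\in G$ be positive on $H$, and pick $y_n\in G_n$ converging to $y$. For large $n$, the vectors $y_n$ are uniformly positive on the unit vectors of $H_n$. Likewise a fixed element of $\relint H$ is uniformly positive on the unit vectors of $G_n$. Hence the $f_i^n$ and $y_i^n$ associated to $y_n$ and $x$ are bounded, and subsequential limits satisfy the definition.
\end{proof}

\begin{definition}
A solid cone $C$ of dimension at least three has \emph{property (A)} if every pair $(G,H)$, where $G$ is a face of $C$, $H$ is a face of $C^*$, and at least one of the two is a maximal face, is admissible.
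\end{definition}

Notice that $C$ has property (A) if and only if $C^*$ does. For $u\in C$ we write $H_u=C^*\cap u^\perp$. A vector $y\in C$ is positive on $H_u$ exactly when $u+y\in\intr C$.

\begin{proposition}\label{prop:A}
The closed cone $C$ over a properly convex domain with higher rank has property (A).
\end{proposition}

\begin{proof}
We first show that if $u$ is extreme, $G$ is a face of $C$, and $(G,H_u)$ is a pair, then this pair splits. Let $y\in G$ be positive on $H_u$ and let $x\in\Rb^d$. Since $u\notin G$ we have $y\in\partial C$. Put $u_n=u+x/n$.

For large $n$ we have $u_n+y\in\intr C$. By the higher rank assumption, $u_n$ and $y$ lie in a subspace $E_n$ of dimension $k\geq3$ such that $E_n\cap C$ is generated by a basis $v_1^n,\dots,v_k^n$ of $E_n$. Passing to a subsequence, $k$ is independent of $n$. Scale the basis so that $\sum_jv_j^n=u_n+y$. Since $\sum_{j\neq i}v_j^n\in\partial C$, there are $f_i^n\in C^*$ with $f_i^n(v_j^n)=\delta_{ij}$. As $f_i^n(u_n+y)=1$ and $u+y\in\intr C$, we may assume that $v_j^n\to v_j$ and $f_j^n\to f_j$. In the limit
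\[
f_i(v_j)=\delta_{ij},\qquad u=\sum_jf_j(u)v_j,\qquad y=\sum_jf_j(y)v_j,\qquad f_j(u)+f_j(y)=1.
\]

Because $u$ is extreme, only one $f_j(u)$ is non-zero, say $f_k(u)$. So for $j<k$ we have $f_j\in H_u$ and $f_j(y)=1$. Since $y\in\partial C$, some $f_j^n(y)$ vanishes, and for large $n$ this must be $f_k^n(y)$. Hence $f_k^n(u_n)=1$ and $y=v_1+\dots+v_{k-1}$. In particular $v_j\in G$ for $j<k$. For $h\in H_u$,
\[
h(x)=nh(u_n)\geq\sum_{j<k}nf_j^n(u_n)h(v_j^n)\geq\sum_{j<k}f_j^n(x)h(v_j^n),
\]
and therefore $h(x)\geq\sum_{j<k}f_j(x)h(v_j)$. Relabel so that $f_1(x)$ is the least of $f_1(x),\dots,f_{k-1}(x)$. Then~\eqref{eq:split} holds with $y_1=y-v_2$ and $y_2=v_2$.

Now let $(G,H)$ be a pair as in property (A). Then $H\neq C^*$, since $C^*$ meets $G^\perp$ non-trivially when $G$ is maximal. So there is an extreme vector $u\in C\cap H^\perp$, and $u\notin G$. If $H$ is maximal, then $H=H_u$ and we are done. If $G$ is maximal, then $u+\relint G\subset\intr C$. So $(G,H_u)$ is a pair, and $(G,H)$ is a reduction of it.
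\end{proof}

\section{Stable cones}\label{sec:stable}

In this section we describe the admissible pairs that come from a single duality. We show that this property passes from a reduction to the original pair (Proposition~\ref{prop:propagate}) and from a limit to the approximating pairs (Proposition~\ref{prop:open}).

\begin{definition}\label{def:stable}
Let $A\subset W$ be a solid cone with $\dim W\geq3$.
\begin{enumerate}
\item A point $q\in\intr A$ is \emph{good} if there is no cone $G$ with $q\in G\subsetneq A$ and $(G,A^*)$ admissible.
\item $A$ is \emph{stable} if both $A$ and $A^*$ have good points, and every admissible pair $(G,H)$ in $W\times W^*$ sufficiently close to $(A,A^*)$ satisfies $H=G^*$.
\item A pair is \emph{regular} if it has a quotient $(A,A^*)$ with $A$ stable.
\end{enumerate}
\end{definition}

The dual of a stable cone is stable, so regularity is a symmetric notion. Whether a pair $(G,H)$ is regular depends only on $H$ and $\iota_H(G)$. If it is regular, with quotient maps $r$ and $\rho$, then $\iota_H=\rho^*\circ r$ on $\Span G$. Hence $\iota_H(G)$ is isomorphic to $A$ and
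\begin{equation}\label{eq:section}
\iota_H(G)=Q_H\cap\Span\iota_H(G).
\end{equation}
In particular, a regular pair of solid cones satisfies $H=G^*$.

\begin{observation}\label{obs:stable}
Suppose that $A$ is stable. Then $A$ is irreducible, its good points form an open set, and every cone close enough to $A$ is stable.
\end{observation}

\begin{proof}
Suppose that $A=A_1\oplus A_2$ and $q=q_1+q_2\in\intr A$. Let $G$ be the cone generated by $q_1$ and $q_2$, so $G\neq A$. Given $x\in W$ and $y=y_1+y_2\in\relint G$ with $y_i\in A_i$, choose $f_i$ in the summand $A_i^*$ of $A^*$ to minimize $f_i(x)$ subject to $f_i(y_i)=1$. Then~\eqref{eq:split} holds on both summands of $A^*$. So $(G,A^*)$ splits and $q$ is not good. Thus stable cones are irreducible.

Next let $A_n\to A$ and $q_n\to q$ with $q$ good in $A$. Suppose that $q_n\in G_n\subsetneq A_n$ with $(G_n,A_n^*)$ admissible. By Proposition~\ref{prop:closed}, every subsequential limit of $G_n$ equals $A$. Stability then gives $G_n=A_n$ for large $n$, a contradiction. So $q_n$ is good in $A_n$ for large $n$. This and its transpose prove the remaining assertions.
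\end{proof}

\subsection{Sections}

\begin{lemma}\label{lem:sections}
Let $A\subset W$ be stable, let $G$ be a cone, and let $r:\Span G\to W$ be a linear map such that $r(G)\subset A$ and $r(G)$ contains a good point. Put $K=G\cap\ker r$. Assume that $(r(F),A^*)$ is admissible for every face $F$ of $G$ such that $F\cap K=\{0\}$ and $r(F)$ meets $\intr A$. Call a linear map $s:W\to\Span G$ a \emph{section} if $rs=\id$ and $s(A)$ is a face of $G$. Then:
\begin{enumerate}[(a)]
\item For every linear functional $\xi$ that is negative on $K\setminus\{0\}$, there is a section $s$ with $\xi\leq\xi\circ s\circ r$ on $G$.
\item If $y\in G$ and $r(y)\in\intr A$, then $r(F_G(y))=A$.
\item If $K=\{0\}$, then the images of the sections span $\Span G$, and $r$ maps extreme vectors of $G$ to extreme vectors of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $q\in r(G)$ be good. The fiber $G\cap r^{-1}(q)$ is a closed convex set with recession cone $K$, so $\xi$ attains its maximum on the fiber at an extreme point $y_0$. Extremality implies that $r$ is injective on the span of $F=F_G(y_0)$. Since $q$ is good, $r(F)=A$. Let $s$ be the corresponding section. For $y\in G$ and small $t>0$, the point $ty+s(q-tr(y))$ lies in the fiber. Comparing it with $y_0=s(q)$ gives $\xi(y)\leq\xi(sr(y))$.

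(b) and (c). Let $\Sigma$ be the set of linear maps $\sigma:W\to\Span G$ with $r\sigma=\id$ and $\sigma(A)\subset G$. It is closed and convex, and non-empty by (a). Let $y\in G$ and $a=r(y)$, and assume that $a\in\intr A$ or $K=\{0\}$. We claim that $y$ lies in the convex set
\[
D=\{\sigma(a)+k:\sigma\in\Sigma,\ k\in K\}.
\]
If $\sigma_n(a)+k_n$ is bounded, then so are both summands, and under either assumption so is $\sigma_n$. Thus $D$ is closed. If $y\notin D$, there is a functional $\xi$ with $\xi(y)>\sup_D\xi$, and necessarily $\xi\leq0$ on $K$. Subtracting a small element of $\intr G^*$, we may assume that $\xi$ is negative on $K\setminus\{0\}$. This contradicts (a), and the claim follows.

Write $y=\sigma(a)+k$. If $a\in\intr A$, then $\sigma(A)\subset F_G(y)$, which gives (b). If $K=\{0\}$ and $y$ is extreme, then $y=\sigma(a)$ shows that $a$ is extreme. Finally, when $K=\{0\}$ and $\xi$ vanishes on the images of all sections, (a) applied to $\pm\xi$ shows that $\xi$ vanishes on $G$.
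\end{proof}

By Proposition~\ref{prop:closed}, the lemma applies, with $K=\{0\}$, to both quotient maps of an admissible regular pair.

We record what this says for a cone $A\subset Q_H$ such that $(A,H)$ is admissible and regular. Here $A$ is stable in $W=\Span A$, and the restriction map $\rho:\Span H\to W^*$ sends $H$ onto $A^*$. For each section $s$ of $\rho$ let $B_s=s(A^*)$, a face of $H$, and let $r_s:(\Span H)^*\to W$ be the transpose of $s$. Order $W$ by the cone $A$. Then:
\begin{enumerate}[(i)]
\item $r_s|_W=\id$, $r_s(Q_H)=A$, and the maps $r_s$ are uniformly bounded.
\item For each $x$, the set $\{r_s(x)\}_s$ has a largest and a smallest element.
\item If $r_s(x)$ does not depend on $s$, then $x\in W$.
\item Suppose that $G\subset Q_H$, the pair $(G,H)$ is admissible, $G\cap\ker r_s=\{0\}$, and $r_s(G)$ contains a good point. Then Lemma~\ref{lem:sections} applies to $r_s:G\to A$.
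\end{enumerate}
The bound in (i) holds because $H\cap\ker\rho=\{0\}$. Property (ii) is Lemma~\ref{lem:sections}(a) with $\xi=\pm x$, evaluated on the faces $B_s$. For (iii), note that $x-r_s(x)$ vanishes on $B_s$, and these faces span $\Span H$. In (iv), $(G,B_s)$ is a reduction of $(G,H)$, and the hypothesis of the lemma follows from Proposition~\ref{prop:closed}.

\begin{lemma}\label{lem:isolated}
Suppose that $A\subset Q_H$, the pair $(A,H)$ is admissible and regular, and $q$ is a good point of $A$. Let $G_n\subset Q_H$ be cones with $(G_n,H)$ admissible. If $G_n\to G$ and $q\in G\subset A$, then $G_n=A$ for large $n$.

In particular, for a given $H$ there are only countably many such cones $A$.
\end{lemma}

\begin{proof}
By (i) and Observation~\ref{obs:stable}, for large $n$ the cone $G_n$ satisfies the assumptions of (iv) for every $s$. Fix such an $n$. If $z\in G_n$ is extreme, then every $r_s(z)$ is extreme in $A$ by Lemma~\ref{lem:sections}(c). One of these vectors dominates the others by (ii), so they are all proportional.

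Fix $s_0$, and let $\sigma$ be a section of $r_{s_0}:G_n\to A$. It sends extreme vectors to extreme vectors, so every extreme vector of $A$ is an eigenvector of $r_s\sigma$. Since $A$ is irreducible, $r_s\sigma=c_s\id$ for some scalar $c_s$. Choose $w\in W\setminus(A\cup-A)$. By (ii) the set $\{c_sw\}_s$ has a largest element, which forces all the $c_s$ to be equal. Then (iii) gives $\sigma(W)\subset W$. As $\sigma$ was arbitrary, $G_n\subset W$ by Lemma~\ref{lem:sections}(c). Hence $G_n=r_{s_0}(G_n)=A$.

It follows that the cones $A$ in question form a discrete subset of a compact metrizable space, and such a set is countable.
\end{proof}

\subsection{Propagation of regularity}

\begin{proposition}\label{prop:propagate}
Let $G\subset V$ and $H\subset G^*$ be cones. Suppose that $(F,H)$ is admissible for every face $F$ of $G$ for which it is a pair, and that one of these pairs $(G_0,H)$ is regular. Then $\iota_H(G)=\iota_H(G_0)$.

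In particular, an admissible pair with a regular reduction is regular.
\end{proposition}

\begin{proof}
The second assertion follows from the first, its transpose, and Proposition~\ref{prop:closed}. We prove the first by induction on $\dim G$, and we may assume that $G_0\neq G$. Write $\iota=\iota_H$, $A=\iota(G_0)$, $W=\Span A$, $K=G\cap\ker\iota$, and $L=\iota^{-1}(W)\cap\Span G$. Pick $y\in G_0$ such that $\iota(y)$ is a good point of $A$.

We claim that a neighborhood of $y$ in $\partial G$ lies in $L$. It is enough to show that every sequence $y_n\in\partial G$ converging to $y$ has a subsequence in $L$. By Observation~\ref{obs:basic}(c), write $y_n=y_n'+k_n$ with $k_n\in K$ and $F_G(y_n')\cap K=\{0\}$. The $k_n$ are bounded and their limit points lie in $G_0\cap K=\{0\}$, so $y_n'\to y$. By Lemma~\ref{lem:faces}, along a subsequence there are faces $F_n$ of $F_G(y_n')$ converging to a cone $F$ with $y\in\relint F$. Then $F\subset G_0$ and $\iota(F_n)\to\iota(F)$. For large $n$, $(F_n,H)$ is a pair, hence admissible. So Lemma~\ref{lem:isolated} gives $\iota(F_n)=A$, and $(F_n,H)$ is regular. The induction hypothesis, applied to the proper face $F_G(y_n)$, now gives $\iota(y_n)\in A$. This proves the claim.

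If $L=\Span G$, then $\iota(G)=A$ by~\eqref{eq:section}. So suppose for a contradiction that there is some $o\in(\relint G)\setminus L$. For each $w\in\Span G$ there is a unique $t(w)\in\Rb$ with $w+t(w)o\in\partial G$, and $t$ is continuous with $t(y)=0$. By the claim, $w+t(w)o\in L$ for all $w$ near $y$. Thus $\Span G=L\oplus\Rb o$, and a neighborhood of $y$ in $L$ lies in $\partial G$. So $L$ is a supporting hyperplane of $G$ and $G\cap L=F_G(y)\subset G_0$. Since $K\subset L$, it follows that $K=\{0\}$.

Hence $(G,H)$ is an admissible pair, and so is $(\bar G,H)$, where $\bar G=\iota(G)$. Moreover $A\subset\bar G\subset W+\Rb_{\geq0}z$ with $z=\iota(o)\notin W$. Among the maps $r_s$ associated to $(A,H)$, let $r_-$ and $r_+$ take the smallest and the largest value at $z$. Put
\[
v=z-r_-(z),\qquad e=r_+(v)=r_+(z)-r_-(z).
\]
Then $e\in A$, and $e\neq0$ by (iii). Each $x\in\bar G$ has the form $w+tv$ with $t\geq0$ and $w=r_-(x)\in A$, and then $r_+(x)=w+te$. So $\bar G\cap\ker r_+=\{0\}$.

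By (iv) and Lemma~\ref{lem:sections}(c), the map $r_+:\bar G\to A$ has a section $\sigma$ whose image is not contained in $W$. It has the form
\[
\sigma(a)=a+\ell(a)(v-e)
\]
for some non-zero $\ell\in A^*$. Now $a-\ell(a)e=r_-\sigma(a)\in A$ for all $a\in A$. Therefore each extreme vector of $A$ lies in $\ker\ell$ or is a multiple of $e$. Since $\ell\neq0$, this means that $A=\Rb_{\geq0}e\oplus(A\cap\ker\ell)$, contradicting Observation~\ref{obs:stable}.
\end{proof}

\begin{proposition}\label{prop:open}
If admissible pairs $(G_n,H_n)$ in $V\times V^*$ converge to a regular pair $(G,H)$, then $(G_n,H_n)$ is regular for large $n$.
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. The pair $(G,H)$ is admissible. Let $r:G\to A$ and $\rho:H\to A^*$ be the quotient maps, with $A\subset W$ stable. By Lemma~\ref{lem:sections} there are faces $S$ of $G$ and $T$ of $H$ that map isomorphically onto $A$ and $A^*$.

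Let $y\in S$ map to a good point. By Lemma~\ref{lem:faces} there are faces $S_n$ of $G_n$ converging to a cone $S_\infty$ with $y\in\relint S_\infty$, so $S_\infty\subset S$. For large $n$, $(S_n,H_n)$ is a reduction of $(G_n,H_n)$. By Proposition~\ref{prop:closed}, $(S_\infty,H)$ and its quotient $(r(S_\infty),A^*)$ are admissible. Since $r(y)$ is good, $S_\infty=S$. Applying the transposed argument to $(S_n,H_n)\to(S,H)$, we find faces $T_n$ of $H_n$ with $T_n\to T$ and $(S_n,T_n)$ a reduction of $(S_n,H_n)$.

By Lemma~\ref{lem:faces}, the spans of $S_n$ and $T_n$ converge to those of $S$ and $T$, and the latter two are in perfect duality. So for large $n$ we can identify $\Span S_n$ with $W$ using a fixed linear extension of $r$, and then $\Span T_n$ with $W^*$ using the pairing. With these identifications $(S_n,T_n)\to(A,A^*)$. By stability and Observation~\ref{obs:stable}, for large $n$ we have $T_n=S_n^*$ with $S_n$ stable. So $(S_n,T_n)$ is regular, and two applications of Proposition~\ref{prop:propagate} finish the proof.
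\end{proof}

\section{A finiteness theorem}\label{sec:finite}

In this section we prove the dichotomy described in the introduction.

\begin{theorem}\label{thm:finite}
For every cone $H$ there is a non-empty finite set $\Phi\subset H\setminus\{0\}$ with the following property: if $(G,H)$ is an admissible pair, then either $(G,H)$ is regular or $\Phi$ covers $G$.
\end{theorem}

We argue by induction on $m=\dim H$. When $m=1$ there are no admissible pairs. For the rest of the section assume that $m\geq2$ and that the theorem holds in smaller dimensions. Write $Q=Q_H$, and let $\Nc$ be the set of cones $G\subset Q$ such that $(G,H)$ is admissible and not regular.

\begin{lemma}\label{lem:reduce}
It is enough to find a finite set $\Phi\subset H\setminus\{0\}$ that covers every cone in $\Nc$.
\end{lemma}

\begin{proof}
Let $(G,H)$ be admissible and not regular, and let $y\in\relint G$. The fiber of $\iota_H|_G$ through $y$ is compact, so $y$ is a convex combination of extreme points $y_0$ of this fiber. For each of them, $\iota_H$ is injective on the span of $F=F_G(y_0)$, and $(F,H)$ is a reduction of $(G,H)$. By Proposition~\ref{prop:propagate}, $\iota_H(F)\in\Nc$. So $\Phi$ covers $F$ and $y_0\in G_\Phi$. Thus the closed set $G_\Phi$ contains $\relint G$.
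\end{proof}

\begin{lemma}\label{lem:compact}
If $\mathcal{K}$ is a compact set of subcones of $Q$ and $Q\notin\mathcal{K}$, then some finite set $\Phi\subset H\setminus\{0\}$ covers every cone in $\Nc\cap\mathcal{K}$.
\end{lemma}

\begin{proof}
Let $G_0\in\mathcal{K}$. By Observation~\ref{obs:basic}(b), some proper face $H'$ of $H$ is positive on $G_0$, and hence on all cones near $G_0$. If $G\in\Nc$ is near $G_0$, then $(G,H')$ is admissible, and it is not regular by Proposition~\ref{prop:propagate}. So $G$ is covered by the finite set that the induction hypothesis associates to $H'$. The lemma follows by compactness.
\end{proof}

\begin{lemma}
Theorem~\ref{thm:finite} holds for $H$ if $Q$ is not rich.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compact}, we can choose $\Phi$ to cover both $Q$ and every cone in $\Nc$ of dimension less than $m$. Let $G\in\Nc$ be solid. If $y\in\partial G\cap\intr Q$, then $F_G(y)\in\Nc$ by Proposition~\ref{prop:propagate}, so $y\in G_\Phi$.

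Let $z$ be an extreme vector of $G$. If $z$ is in the closure of $\partial G\cap\intr Q$, then $z\in G_\Phi$. Otherwise there is an open ball $B$ about $z$ such that $B\cap\intr Q$ misses $\partial G$. This set is connected and meets $\intr G$, so it lies in $G$. Thus $B\cap G=B\cap Q$, and $z$ is extreme in $Q$. In both cases $z$ is annihilated by an element of $\Phi$.
\end{proof}

From now on suppose that $Q$ is rich. In particular $m\geq3$. We will show that $Q$ is stable.

\begin{lemma}\label{lem:near}
If admissible pairs $(G_n,H_n)$ converge to $(Q,H)$, then $H_n=G_n^*$ for large $n$.
\end{lemma}

\begin{proof}
Suppose not. Passing to a subsequence, $G_n$ and $H_n$ are solid and $G_n\subsetneq H_n^*$. By Observation~\ref{obs:basic}(b) there is a proper face $H_n'$ of $H_n$ that is positive on $G_n$. We may assume that $H_n'$ converges to a cone $H_\infty\subset H$, and then $\dim H_\infty<m$. Let $\Phi\subset H_\infty\setminus\{0\}$ be given by the induction hypothesis, and let $K=Q\cap H_\infty^\perp\subset Q_\Phi$.

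Since $Q$ is rich, some point of $\intr Q$ is not in $Q_\Phi$. Subtracting an element of $K$ as in Observation~\ref{obs:basic}(c), we obtain $y\in Q\setminus Q_\Phi$ that is positive on $H_\infty$ and satisfies $F_Q(y)\cap K=\{0\}$. By Lemma~\ref{lem:faces} there are faces $F_n$ of $G_n$ converging to a cone $F$ with $y\in\relint F$. Then $F\subset F_Q(y)$, so $(F,H_\infty)$ is a pair.

For large $n$, the pair $(F_n,H_n')$ is obtained from $(G_n,H_n)$ by two reductions. So $(F,H_\infty)$ is admissible by Proposition~\ref{prop:closed}. It is regular, because $y\notin F_\Phi$. By Proposition~\ref{prop:open}, $(F_n,H_n')$ is regular for large $n$, and by Proposition~\ref{prop:propagate} so is $(G_n,H_n)$. As both cones are solid, $H_n=G_n^*$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:near}, $Q$ is not in the closure of $\Nc\setminus\{Q\}$. So Lemma~\ref{lem:compact} gives a finite set $\Phi$ covering every cone in $\Nc\setminus\{Q\}$. It remains to prove that $Q$ is stable, for then $Q\notin\Nc$. In view of Lemma~\ref{lem:near}, we only need good points in $Q$ and in $H$.

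Let $G\subsetneq Q$ with $(G,H)$ admissible. If this pair is not regular, then $G\subset Q_\Phi$. If it is regular, then $G$ is one of countably many cones of dimension less than $m$, by Lemma~\ref{lem:isolated} and~\eqref{eq:section}. Since $Q$ is rich, $(\intr Q)\setminus Q_\Phi$ is non-empty and open. So it contains a good point of $Q$.

Next let $H_0\subsetneq H$ with $(Q,H_0)$ admissible. There is a face $H'$ of $H_0$ that is positive on $Q$ and has dimension less than $m$: take $H_0$ itself if it is not solid, and otherwise apply Observation~\ref{obs:basic}(b) to $Q\subsetneq H_0^*$. Since $Q$ is rich, the induction hypothesis shows that $(Q,H')$ is regular. Hence $(Q,H_0)$ is regular by Proposition~\ref{prop:propagate}. By the transposes of Lemma~\ref{lem:isolated} and~\eqref{eq:section}, $H_0$ is one of countably many cones of dimension less than $m$. So $H$ has a good point.
\end{proof}

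\section{The rigidity theorem for cones}\label{sec:rigidity}

In this section we prove the following result.

\begin{theorem}\label{thm:rigidity}
Suppose that $C\subset V$ is a rich cone with property (A). Then the identity component of $\{g\in\GL(V):gC=C\}$ acts irreducibly on $V$ and transitively on $\intr C$, and its image in $\PGL(V)$ is semisimple.
\end{theorem}

Fix such a cone $C$ for the rest of the section.

\subsection{Projections from exposed rays}

Let $E$ be a cone of dimension at least two and let $u\in E$ be exposed. Denote by $T_u(E)\subset\Span E$ the intersection of the hyperplanes of $\Span E$ that support $E$ at $u$. We say that $y$ is \emph{opposite} to $u$ in $E$ if $y\in\partial E$ and $u+y\in\relint E$.

\begin{definition}
The cone $E$ has \emph{property (P)} if, whenever $u$ is exposed and $y$ is opposite to $u$, we have
\[
\Span E=\Span F_E(y)\oplus T_u(E)
\]
and the projection onto the first summand maps $E$ onto $F_E(y)$.
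\end{definition}

When (P) holds, the faces $F_E(y)$ with $y$ opposite to $u$ are exactly the maximal faces not containing $u$. Indeed, the relative interior points of such a maximal face are opposite to $u$. Conversely, a proper face containing $F_E(y)$ has its relative interior opposite to $u$, so it has the same dimension as $F_E(y)$.

\begin{lemma}\label{lem:P}
$C$ has property (P), and it has a proper face of dimension at least three.
\end{lemma}

\begin{proof}
Let $u$ be exposed, and write $H=H_u$, $\iota=\iota_H$ and $Q=Q_H$. Then $\ker\iota=T_u(C)$, we have $C\cap\ker\iota=\Rb_{\geq0}u$, and $H$ is a maximal face of $C^*$. By property (A), $(F,H)$ is admissible for every face $F$ of $C$ for which it is a pair. This includes the faces $F_C(y)$ with $y$ opposite to $u$.

Let $\Phi\subset H$ be given by Theorem~\ref{thm:finite}. Each point of $\intr C$ has the form $y+tu$ with $t>0$ and $y$ opposite to $u$. If no pair $(F_C(y),H)$ were regular, we would get $\intr C\subset C_\Phi$, contradicting richness. So some pair $(G_0,H)$ is regular, and $\iota(C)=\iota(G_0)$ by Proposition~\ref{prop:propagate}. Since $\iota(C)$ is solid,~\eqref{eq:section} shows that $\iota(C)=Q$ and that $Q$ is stable. In particular $\dim Q\geq3$.

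Now let $y$ be any vector opposite to $u$. Lemma~\ref{lem:sections}(b), applied to $\iota:C\to Q$, gives $\iota(F_C(y))=Q$. Let $G$ be a maximal face containing $y$. Then $u\notin G$ and $\iota(G)=Q$, so $(G,H)$ is a regular pair. By property (A), $(G,H')$ is admissible for every face $H'$ of $C^*$ for which it is a pair. So the transpose of Proposition~\ref{prop:propagate} shows that $C^*$ and $H$ have the same image under restriction to $\Span G$. Therefore $H$ separates the points of $\Span G$, and $\iota:G\to Q$ is an isomorphism. It follows that $F_C(y)=G$, which proves both assertions.
\end{proof}

\begin{lemma}\label{lem:heredity}
If a cone $E$ has property (P), then all its faces are exposed, and those of dimension at least two have property (P).
\end{lemma}

\begin{proof}
We use induction on $\dim E$. Let $G=E\cap\ker f$ be a maximal face, where $f\in E^*$. Choose an exposed vector $u\notin G$, and let $\pi:E\to G$ be the projection along $T_u(E)$. Each functional $g$ on $\Span G$ that is non-negative on $G$ extends to $g\circ\pi\in E^*$. If $g$ exposes a face of $G$, then $f+g\circ\pi$ exposes the same face in $E$. So it suffices to prove that $G$ has property (P) when $\dim G\geq2$.

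Let $v$ be exposed in $G$, hence in $E$, and let $y$ be opposite to $v$ in $G$. Since functionals extend, $T_v(G)=T_v(E)\cap\Span G$. Also $u+y\in\partial E$, because $g\circ\pi$ vanishes at $u+y$ whenever $g$ supports $G$ at $y$. As $v+y\in\relint G$, the vector $u+y$ is opposite to $v$ in $E$.

Let $\pi'$ be the projection of $E$ onto $F_E(u+y)$ along $T_v(E)$. It fixes $F_G(y)$ pointwise and sends $v+y$ to $y$. For each $x\in G$ there is $\epsilon>0$ with $v+y-\epsilon x\in G$, and so $y-\epsilon\pi'(x)\in E$. Thus $\pi'(G)=F_G(y)$. So $\pi'$ restricts to the required projection of $\Span G$.
\end{proof}

\subsection{Edges}

By Lemma~\ref{lem:heredity}, every extreme vector of $C$ is exposed. For non-proportional extreme vectors $u$ and $v$, call $L=F_C(u+v)$ the \emph{edge} through $u$ and $v$.

Property (P) for $L$ shows that $T_u(L)$ is a hyperplane in $\Span L$. It meets $L$ only in the ray of $u$, because $u$ is exposed. So every other vector in $\partial L$ is opposite to $u$, and hence is extreme by (P). Consequently all proper faces of $L$ are rays, and $L$ is the edge through any two of them. By Lemma~\ref{lem:P}, $C$ is not an edge.

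\begin{lemma}\label{lem:meet}
Let $E$ be a face of $C$, let $G$ be a maximal face of $E$, and let $u\in E\setminus G$ be extreme. Let $\pi:E\to G$ be the projection along $T_u(E)$. If $v\in E$ is extreme and not proportional to $u$, then the edge $L$ through $u$ and $v$ meets $G$ exactly in the ray of $\pi(v)$.
\end{lemma}

\begin{proof}
We have $\pi(v)\neq0$, since $u$ is exposed. Let $h\in E^*$ expose $L$. Then $h$ vanishes on $T_u(E)$, so $h(\pi(v))=h(v)=0$ and $\pi(v)\in L$. Finally, $L\cap G$ is a proper face of $L$, so it is a ray.
\end{proof}

\begin{lemma}\label{lem:three}
If $L$ is an edge and $\dim L\geq3$, then the linear automorphisms of $L$ act $3$-transitively on its extreme rays.
\end{lemma}

\begin{proof}
Fix an extreme vector $u\in L$ and a maximal face $G$ of $C$ not containing $u$. By richness there is an extreme vector $v\notin L\cup G$. Let $\Pi$ be the smallest face containing $L$ and $v$. The points of $\relint L$ are opposite to $v$ in $\Pi$, so $L$ is a maximal face of $\Pi$.

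We claim that every other edge $L'\subset\Pi$ is also a maximal face of $\Pi$. By Lemma~\ref{lem:meet}, $L'$ meets $L$ in a ray. Let $w$ span another extreme ray of $L$. The face generated by $w$ and $L'$ strictly contains $L$, so it is $\Pi$. Also $L'\neq\Pi$, since $\Pi$ has a proper face that is not a ray. So the points of $\relint L'$ are opposite to $w$ in $\Pi$, which proves the claim. By Lemma~\ref{lem:meet}, any two distinct edges in $\Pi$ therefore meet in exactly one ray.

The edge through $u$ and $v$ contains a third extreme vector $v'$, where it meets $G$. Take $v$, $v'$, and two extreme rays of $L$ other than that of $u$. No three of these four lie in an edge. Hence the extreme rays and the edges in $\Pi$ are the points and lines of a projective plane.

Let $L_1,L_2\subset\Pi$ be edges, and let $p\in\Pi$ be an extreme vector lying in neither. By Lemma~\ref{lem:meet}, the perspectivity from $L_1$ to $L_2$ with center $p$ is induced by the projection onto $L_2$ along $T_p(\Pi)$. This projection restricts to a linear isomorphism of cones $L_1\to L_2$, whose inverse is the projection onto $L_1$. The lemma now follows from the classical fact that, in any projective plane, the compositions of perspectivities taking a line to itself act $3$-transitively on that line (see~\cite{P1975}).
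\end{proof}

\begin{lemma}\label{lem:lorentz}
Let $L$ be the edge through $u$ and $z$, and let $N_L=T_u(L)\cap T_z(L)$. Then $\Span L=\Rb u\oplus\Rb z\oplus N_L$, and for some Euclidean norm on $N_L$ we have
\[
L=\{au+bz+w:\ a,b\geq0,\ w\in N_L,\ \|w\|^2\leq ab\}.
\]
\end{lemma}

\begin{proof}
The hyperplanes $T_u(L)$ and $T_z(L)$ expose $u$ and $z$. This gives the decomposition, and shows that the vectors of $L$ with $ab=0$ are the multiples of $u$ and of $z$. We may assume that $N_L\neq\{0\}$. For $a,b>0$ the slice
\[
D_{a,b}=\{w\in N_L:au+bz+w\in L\}
\]
is a compact convex neighborhood of $0$ in $N_L$.

An automorphism of $L$ that preserves the rays of $u$ and $z$ has the form $(a,b,w)\mapsto(\lambda a,\mu b,Tw)$. By Lemma~\ref{lem:three}, after scaling, such an automorphism carries any given point of $\partial D_{a,b}$ to any given point of $\partial D_{a',b'}$, and then $(\lambda,\mu)=(a'/a,b'/b)$. In particular, the maps $T$ that occur with $\lambda=\mu=1$ form a compact group acting transitively on each $\partial D_{a,b}$. For a Euclidean norm invariant under this group, $D_{a,b}$ is therefore a ball about $0$. Its radius $R(a,b)$ is concave, hence continuous, and is homogeneous of degree one.

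Every $(\lambda,\mu)$ with positive entries occurs. The corresponding linear map $T$ sends $D_{a,b}$ onto $D_{\lambda a,\mu b}$ for all $a,b$, so $R(\lambda a,\mu b)/R(a,b)$ does not depend on $(a,b)$. Hence $R(a,b)=c\,a^\alpha b^{1-\alpha}$ for some constants $c$ and $\alpha$. There is also an automorphism exchanging the two rays, which has the form $(a,b,w)\mapsto(\lambda b,\mu a,Tw)$. Then $R(\lambda b,\mu a)/R(a,b)$ is constant, so $\alpha=1/2$. Rescaling the norm makes $c=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigidity}}

Let $\gL$ be the Lie algebra of the group $\{g\in\GL(V):gC=C\}$. For each maximal face $G$ fix $f_G\in C^*$ exposing it. If $u\notin G$ is extreme, then property (P) gives
\[
V=\Rb u\oplus N\oplus\Span G,\qquad\text{where } N=T_u(C)\cap\ker f_G .
\]
Let $X_{u,G}$ be the linear map that acts on these three summands by $2$, $1$ and $0$ respectively.

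We claim that $X_{u,G}\in\gL$. Let $L$ be an edge through $u$. By Lemma~\ref{lem:meet} it meets $G$ in the ray of an extreme vector $z$. We have $T_u(L)\subset T_u(C)$ and $T_z(L)\subset\ker f_G$, so $N_L\subset N$. By Lemma~\ref{lem:lorentz}, $\exp(tX_{u,G})$ preserves $L$ for all $t\in\Rb$. Every extreme vector of $C$ lies in an edge through $u$, so $\exp(tX_{u,G})$ preserves $C$, as claimed.

\medskip\noindent\underline{Transitivity:} Let $p\in\intr C$ and let $u$ be extreme. Write $p=y+tu$ with $t>0$ and $y$ opposite to $u$. Then $G=F_C(y)$ is a maximal face and $X_{u,G}(p)=2tu$. So $\gL\cdot p$ contains every extreme vector, and $\gL\cdot p=V$. Thus every orbit of the identity component in $\intr C$ is open, and there is only one orbit.

\medskip\noindent\underline{Irreducibility:} Suppose that $W$ is a non-zero proper $\gL$-invariant subspace. The rank one projection $x\mapsto f_G(x)u/f_G(u)$ is a polynomial in $X_{u,G}$. So whenever $u\notin G$, either $u\in W$ or $W\subset\ker f_G$. Choose an extreme vector $u\notin W$ and a maximal face $G_1$ not containing it. Then $W\subset\ker f_{G_1}$.

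On the other hand, a line through a point of $\intr C$ in a direction belonging to $W$ meets $\partial C$, and hence meets some maximal face $G_2$. Then $W\not\subset\ker f_{G_2}$. So every extreme vector outside $G_2$ lies in $W\cap C\subset G_1$. This contradicts richness.

\medskip\noindent\underline{Semisimplicity:} A Lie algebra with a faithful irreducible representation is the sum of its center and a semisimple ideal. A central element of $\gL$ commutes with a rank one projection, so it has a real eigenvalue, and by irreducibility it is a scalar. Hence the image of the identity component in $\PGL(V)$ is semisimple. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\Omega\subset\Pb(\Rb^d)$ have higher rank and let $C$ be the closed cone over $\Omega$. By Proposition~\ref{prop:A}, both $C$ and $C^*$ have property (A). We prove
\[
(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)\qquad\text{and}\qquad(1)\Rightarrow(6)\Rightarrow(5)\Rightarrow(2).
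\]

For each domain in the Koecher--Vinberg list, the identity component of $\Aut(\Omega)$ acts irreducibly. This gives $(1)\Rightarrow(2)$. The stabilizer of a boundary face preserves its span, which gives $(2)\Rightarrow(3)$.

\begin{lemma} $(3)\Rightarrow(4)$. \end{lemma}

\begin{proof}
Finite unions of linear subspaces are closed under intersection and satisfy the descending chain condition. So there is a smallest such union containing the extreme vectors of $C$. Write it as $V_1\cup\dots\cup V_k$ with no redundant term. The group $\Aut(\Omega)$ permutes the $V_i$. If (4) fails, then each $V_i$ lies in the span of a proper face. The faces generated by the cones $V_i\cap C$ are then proper, and they form a finite invariant family. So (3) fails.
\end{proof}

\begin{lemma} $(4)\Rightarrow(1)$. \end{lemma}

\begin{proof}
Condition (4) says that $C$ is rich. So $\Omega$ is irreducible, and it is symmetric by Theorem~\ref{thm:rigidity}. An ellipsoid contains no properly embedded simplex of dimension two or more, so the real rank is at least two.
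\end{proof}

\begin{lemma} $(1)\Rightarrow(6)$. \end{lemma}

\begin{proof}
The determinant of the associated Jordan algebra vanishes on $\partial C$ and is invariant under a connected semisimple group acting transitively on $\Omega$, see~\cite{FK1994}. Its irreducible factors are then invariant as well. If $P_1,P_2$ are two of them, of degrees $d_1,d_2$, then $P_1^{d_2}/P_2^{d_1}$ is constant on $\Omega$. So up to scale there is only one irreducible factor.
\end{proof}

\begin{lemma} $(6)\Rightarrow(5)$. \end{lemma}

\begin{proof}
Let $P$ be an irreducible polynomial vanishing on $\partial C$, and suppose that (5) fails. Then there is a finite set $X\subset\partial C\setminus\{0\}$ such that for every $y\in\partial C$ some $x\in X$ satisfies $y+\Rb_{\geq0}x\subset\partial C$. So the product of the directional derivatives $\partial_xP$, $x\in X$, vanishes on $\partial C$. The common zero set of two coprime polynomials has codimension at least two, so $P$ divides some $\partial_xP$. Comparing degrees gives $\partial_xP=0$. Every point of $\intr C$ lies on a line with direction $x$ that meets $\partial C$. So $P$ vanishes on $\intr C$, which is impossible.
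\end{proof}

\begin{lemma} $(5)\Rightarrow(2)$. \end{lemma}

\begin{proof}
Suppose that a finite set $X\subset C\setminus\{0\}$ covers $C^*$. We may assume that $X\subset\partial C$. Each $y\in\partial C$ is annihilated by an extreme vector of $C^*$, which also annihilates some $x\in X$. Then $[x,y]\subset\partial C$, contrary to (5). So $C^*$ is rich. By Theorem~\ref{thm:rigidity}, the identity component of its automorphism group acts irreducibly on $(\Rb^d)^*$. Taking transposes, the identity component of $\Aut(\Omega)$ is irreducible. Being connected, it is strongly irreducible, and so is $\Aut(\Omega)$.
\end{proof}

This proves Theorem~\ref{thm:main}. In Corollary~\ref{cor:group}, the domain is irreducible and satisfies (2). So one direction is $(2)\Rightarrow(1)$, and the other is the fact that irreducible symmetric domains of real rank at least two have higher rank.

\section{Examples}\label{sec:examples}

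In this section we prove Theorem~\ref{thm:examples}. Fix $d\geq6$ and an irreducible solid polyhedral cone $K\subset\Rb^{d-3}$. For instance, $K$ can be generated by $d-2$ vectors whose only linear relation is $v_1+v_2=v_3+\dots+v_{d-2}$. Cutting off small neighborhoods of three extreme rays, choose linear functionals $a_1,a_2,a_3$ such that the sets
\[
K_i=\{w\in K:a_i(w)<0\}
\]
are non-empty and pairwise disjoint. Define the solid polyhedral cone
\[
C=\{(w,t)\in K\times\Rb^3:\ t_i\geq0\text{ and }t_i+a_i(w)\geq0\text{ for }i=1,2,3\},
\]
and let $\Omega$ be the projectivization of its interior. Let $e_1,e_2,e_3$ be the standard basis of $\{0\}\times\Rb^3$.

\begin{lemma} $\Omega$ has higher rank. \end{lemma}

\begin{proof}
Let $p,q\in\intr C$, and let $E\subset\Rb^{d-3}$ be a two-dimensional subspace containing their $w$-components. The cone $K\cap E$ is generated by two rays, and each $K_i$ that meets $E$ contains one of them. The three sets $K_i$ are disjoint, so $a_i\geq0$ on $K\cap E$ for some $i$. On $C\cap(E\times\Rb^3)$ the only constraint involving $t_i$ is therefore $t_i\geq0$.

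Write $p=p'+\alpha e_i$ and $q=q'+\beta e_i$ with $p',q'\in\{t_i=0\}$. Choose a two-dimensional subspace $E'$ of $(E\times\Rb^3)\cap\{t_i=0\}$ containing $p'$ and $q'$. Then
\[
C\cap(E'\oplus\Rb e_i)=(C\cap E')\oplus\Rb_{\geq0}e_i .
\]
This section contains $p\in\intr C$, so it is three-dimensional, and hence it is a simplicial cone. Its projectivized relative interior is a properly embedded triangle containing $[p]$ and $[q]$.
\end{proof}

\begin{lemma} $\Omega$ is irreducible and not symmetric. \end{lemma}

\begin{proof}
The dual cone $C^*$ is generated by $K^*$ and the six functionals $t_i$ and $t_i+a_i$. Evaluating at the $e_j$ shows that $K^*$ is a face of $C^*$, and that so is the cone generated by $K^*$, $t_i$ and $t_i+a_i$, for each $i$. The functional $a_i$ takes both signs on $K$, since $K_i$ is non-empty and misses the other two sets. So neither $a_i$ nor $-a_i$ is in $K^*$, and it follows that $t_i$ and $t_i+a_i$ are extreme in $C^*$.

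Suppose that $C^*=C_1\oplus C_2$. Each extreme vector lies in one summand. The irreducible face $K^*$ lies in one summand too, say $C_1$. The difference of the extreme vectors $t_i+a_i$ and $t_i$ is a non-zero element of $\Span K^*\subset\Span C_1$, so both of them lie in $C_1$. Hence $C_2=\{0\}$, and $C$ is irreducible.

Finally, the identity component of $\Aut(\Omega)$ fixes each of the finitely many vertices. So it is trivial by Observation~\ref{obs:basic}(a), and $\Omega$ is not symmetric.
\end{proof}

This proves Theorem~\ref{thm:examples}. In agreement with Theorem~\ref{thm:main}, these domains have only finitely many extreme points.

\begin{remark}\label{rem:quartics}
For irreducible divisible domains, \cite[Theorem 1.4]{Z2023} shows that higher rank is also equivalent to each of the following conditions:
\begin{enumerate}[(a)]
\item the extreme points form a closed proper subset of $\partial\Omega$,
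\item any two extreme points are joined by a segment in $\partial\Omega$,
\item any two boundary points are joined by a chain of at most two segments in $\partial\Omega$,
\item any two boundary points are joined by a finite chain of segments in $\partial\Omega$.
\end{enumerate}
None of these can replace higher rank in Corollary~\ref{cor:group}. Let $C\subset\Rb^5$ be the cone of non-negative binary quartic forms. The group $\SL_2(\Rb)$ acts strongly irreducibly and preserves both $C$ and $C^*$. The boundary of $C$ consists of the forms in $C$ with a zero in $\Pb(\Rb^2)$, and the extreme rays of $C^*$ are the evaluations at points of $\Pb(\Rb^2)$. For any two such points there is a non-zero form in $C$ vanishing at both. So $C$ satisfies (c) and (d), and $C^*$ satisfies (a) and (b). Neither domain is symmetric, since the only irreducible symmetric domain in $\Pb(\Rb^5)$ is the ellipsoid.
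\end{remark}

\end{document}
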